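# Sharp inversion of adjunction in arbitrary codimension

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We work over $\mathbb C$. Let $X$ be a smooth variety of dimension $n$. Let $Z\subsetneq X$ be a reduced closed subscheme of dimension $d$ with ideal $I$, and put $c=n-d$. Let $Y=\sum t_iY_i$ be a combination of closed subschemes with real coefficients $t_i>0$, where no $Y_i$ contains a component of $Z$.

**Previous results.** Takagi [T1, Theorems 4.1, 4.2] proved that if $Z$ is normal and $\mathbb Q$-Gorenstein and $(Z,Y|_Z)$ is lc (resp. klt), then $(X,Y+Z)$ is lc (resp. plt) near $Z$. For local complete intersections the coefficient of $Z$ can be raised to $c$ [EM1], but in general it cannot.

Later work describes the singularities of $(X,Y+cZ)$ by adding a correction term on $Z$. Kawakita [Ka] and Ein–Mustață [EM2] use the l.c.i. defect (see also [T2]). Ishii [Is] and de Fernex–Docampo [dFD] use Mather–Jacobian discrepancies. These results give the coefficient $c$ only under a stronger hypothesis on $Z$. To my knowledge, under Takagi's hypotheses the best known coefficient has remained $1$.

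We improve this coefficient in every codimension $c\ge2$, weaken the hypotheses, and find the optimal coefficient for Du Bois subschemes.

Call $(Z,\Delta+Y|_Z)$ *slc* if $(Z,\Delta)$ is a semi-log canonical pair, with $\Delta$ an effective $\mathbb Q$-divisor, and its normalisation remains lc after adding the pull-back of $Y$. This includes all normal lc pairs.

**Theorem A.** *Assume either*

* *(a) $(Z,\Delta+Y|_Z)$ is slc for some $\Delta$, or*
* *(b) $Z$ is Du Bois and $Y=0$.*

*Then $(X,Y+\lambda Z)$ is lc near $Z$ for each of the following values of $\lambda$.*

1. $\lambda=\dfrac{n}{d+1}=1+\dfrac{c-1}{d+1}$.
2. $\lambda=2+\dfrac{c-2}{d+1}$, *if $Z$ is Gorenstein of pure codimension $c\ge2$.*
3. $\lambda=\dfrac{2c}{c+1}$, *if (a) holds and $Z$ is a normal Cohen–Macaulay variety.*

**Corollary B.** *Let $Z$ be a normal variety with $(Z,\Delta+Y|_Z)$ klt, and put*
$$\lambda=\max\left\{\frac n{d+1},\frac{2c}{c+1}\right\}.$$
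*Then $(X,Y+\lambda Z)$ is lc near $Z$, and its only possible lc centre there is $Z$. In particular it is plt in Takagi's sense. It is klt if $\lambda<c$. If $Z$ is Gorenstein and $c\ge2$, the same holds with $\lambda$ as in (2).*

The constant in (1) is optimal for all $n>d$. When $d\geq2$ it is optimal even for normal Cohen–Macaulay Du Bois varieties. In (2), the number $2$ is the optimal bound independent of $d$, for every $c\ge2$. The examples, in §6, satisfy (b). I do not claim that (3) is optimal, or that (1) is optimal among normal lc varieties.

**Methods.** Parts (1) and (2) use a weighted Koszul complex on a base change of $X$ adapted to a given valuation. The weights are modelled on the Skoda complex [La, §9.6]. Park [P] used twisted Koszul complexes to bound multiplicities of Du Bois singularities.

Part (3) compares two estimates for a Hilbert coefficient. Han [H] made such a comparison for the maximal ideal, also to bound multiplicities. Here Frobenius powers let us treat the valuation that computes the threshold.

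**Conventions.** A divisorial valuation is $v=N\operatorname{ord}_F$ with $N$ a positive integer, and $A(v)$ is its log discrepancy over $X$. To prove that $(X,Y+\lambda Z)$ is lc near $Z$, it suffices to show that
$$A(v)\ge v(Y)+\lambda v(I)\qquad\text{whenever }v(I)>0. \tag{1.1}$$
Indeed, suppose a divisor of negative log discrepancy on a log resolution meets the preimage of $Z$. Then a suitable monomial valuation along the intersection violates (1.1).

## 2. Logarithmic forms

In this section $M$ is any smooth variety, $Z\subsetneq M$ is closed and reduced, and $Y$ is any effective combination of proper closed subschemes. Let $\pi:M'\to M$ be a projective log resolution of $Z$ and $Y$, and let $Y'$ be the pull-back of $Y$. Let $E$ be the sum of those components of $\pi^{-1}(Z)$ that are not contained in $\operatorname{Supp}Y'$. Define
$$L(Z,Y)=\omega_{M'}(E-\lfloor Y'\rfloor).$$
For a rational top form $\alpha$, write $a_F(\alpha)=\operatorname{ord}_F(\alpha)+1$. For $v=N\operatorname{ord}_F$, write $a_v=Na_F$.

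**Lemma 2.1.** *Let $M''\to M'$ be dominant and generically finite, with $M''$ smooth. Let $\alpha$ be the pull-back of a local section of $L(Z,Y)$, and let $F$ be a prime divisor in its domain. Then $a_F(\alpha)\ge\operatorname{ord}_F(Y)$. The inequality is strict unless $\operatorname{ord}_F(Y)=0$ and $F$ maps into $Z$.*

*Proof.* Locally write $Y'=\sum y_i\operatorname{div}(x_i)$ with $y_i>0$. Then $L(Z,Y)$ is generated by $\prod x_i^{\lfloor y_i\rfloor+1}\cdot\beta$, where $\beta$ generates $\omega_{M'}(E+\operatorname{Supp}Y')$. We have $a_F(\beta)\geq0$, with strict inequality if $F$ does not map into $E\cup\operatorname{Supp}Y'$. ∎

In particular, $L(Z,Y)$ pulls back into the corresponding sheaf for the preimages of $Z$ and $Y$.

**Lemma 2.2.** *If $\pi$ factors through a projective morphism $\tau:M'\to M_1$, then $R^i\tau_*L(Z,Y)$ has no nonzero local section supported over $\operatorname{Supp}Y$.*

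*Proof.* We use the torsion-freeness theorem of Kollár, Ambro and Fujino [F, Theorem 6.3(i)]. It says that if $B$ is a boundary with snc support and $L-(K_{M'}+B)$ is $\tau$-semiample, then every associated point of $R^i\tau_*L$ is the generic point of the image of $M'$ or of an lc centre of $(M',B)$.

Take $B=E+\{Y'\}$. The difference is $-Y'$, which is relatively semiample. No lc centre lies in $\operatorname{Supp}Y'=\pi^{-1}(\operatorname{Supp}Y)$. ∎

We use two results on Du Bois singularities.

**(D1)** [S] Let $G=\pi^{-1}(Z)_{\rm red}$. If $Z$ is Du Bois, then $\mathcal O_Z\to R\pi_*\mathcal O_G$ is an isomorphism. Equivalently, by duality,
$$R\pi_*\omega_{M'}(G)\simeq R\mathcal Hom(I_Z,\omega_M).$$
Any log resolution may be used: $G$ is the round-up of a small positive multiple of the pull-back of $Z$, so the left side is independent of $\pi$ by local vanishing.

**(D2)** [KK], [Ko, Corollary 6.32] The underlying scheme of an slc pair is Du Bois, and so is any reduced union of its slc centres.

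## 3. Normalised classes

Return to the setting of §1. Suppose $X$ is affine with étale coordinates $x_1,\dots,x_n$, and put $\eta=dx_1\wedge\dots\wedge dx_n$. Let $P_\bullet\to I$ be a finite projective resolution. A *normalised class* for $Y$ is an element
$$\theta\in\mathbb H^0\big(X',\pi^*P_\bullet\otimes L(Z,Y)\big),$$
on some log resolution $\pi:X'\to X$, that restricts to $\eta$ over $X^\circ=X\setminus(Z\cup\operatorname{Supp}Y)$. Equivalently, it is a morphism
$$R\mathcal Hom(I,\omega_X)\to R\pi_*L(Z,Y)$$
that is generically the identity of $\omega_X$.

In case (b), a normalised class exists by (D1). In case (a) we use a Thom–Sebastiani construction.

**Proposition 3.1.** *Assume (a). Let $v$ be a divisorial valuation with $v(I)>0$, and let $\delta>0$. On some affine open set meeting the centre of $v$, there is an effective $\mathbb Q$-divisor $Y_\delta$ that has a normalised class and satisfies $v(Y_\delta)\ge v(Y)-\delta$.*

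*Proof.* **Step 1: an auxiliary pair.** Take $X$ affine as above and $m\gg0$. For each $i$, choose $\lfloor mt_i\rfloor$ general linear combinations of generators of the ideal of $Y_i$. Let $g$ be the product of all these functions. Then $v(g)/m>v(Y)-\delta$. By Bertini's theorem, $(Z,\Delta+\frac1m\operatorname{div}g)$ is slc.

Put $\tilde X=X\times\mathbb A^{m-1}$, with new coordinates $z_1,\dots,z_{m-1}$. Let $\tilde Z,\tilde I,\tilde\Delta$ be the pull-backs of $Z,I,\Delta$. The pair $(\tilde Z,\tilde\Delta+\frac1m\operatorname{div}g+\sum\operatorname{div}z_j)$ is slc. Every valuation $w$ satisfies
$$\min\{w(g),w(z_1^m),\dots,w(z_{m-1}^m)\}\le \tfrac1m w(g)+\sum w(z_j).$$
Let $h$ be a general linear combination of $g,z_1^m,\dots,z_{m-1}^m$, and put $H=\operatorname{div}h$. By the inequality and Bertini's theorem, $(\tilde Z,\tilde\Delta+H|_{\tilde Z})$ is slc.

The Cartier divisor $W=\tilde Z\cap H$ is therefore generically reduced. It is reduced because $\tilde Z$ is $S_2$. By (D2), both $\tilde Z$ and $W$ are Du Bois.

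**Step 2: a morphism on $\tilde X$.** Let $\pi:X'\to X$ be a log resolution of $Z$ and $\operatorname{div}g$. Choose a log resolution
$$p:\tilde X'\xrightarrow{\ \tau\ }X'\times\mathbb A^{m-1}\to\tilde X$$
of $\tilde Z$, $H$ and $W$, with $\tau$ an isomorphism away from $H$. Write
$$G=p^{-1}(\tilde Z)_{\rm red}=E+G_1,\qquad G_1=p^{-1}(W)_{\rm red},\qquad B=p^*H-(p^*H)_{\rm red}.$$
For small rational $\epsilon>0$ we have $\tilde L:=L(\tilde Z,(1-\epsilon)H)=\omega_{\tilde X'}(E-B)$.

Apply (D1) to the sequence $0\to\mathcal O_E(-G_1)\to\mathcal O_G\to\mathcal O_{G_1}\to0$. This gives $Rp_*\mathcal O_E(-G_1)=\mathcal O_{\tilde Z}(-H)$. Since $\mathcal O_E(B)=\mathcal O_E(p^*H-G_1)$, the natural map $\mathcal O_G\to\mathcal O_E(B)$ becomes an isomorphism under $Rp_*$. By duality, so does the right vertical map in
$$\begin{array}{ccccccccc}
0&\to&\omega_{\tilde X'}(-B)&\to&\tilde L&\to&\omega_E(-B)&\to&0\\
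&&\downarrow&&\downarrow&&\downarrow\\
0&\to&\omega_{\tilde X'}&\to&\omega_{\tilde X'}(G)&\to&\omega_G&\to&0.
\end{array}$$
Put $\omega=\omega_{\tilde X}$, and let $\mathcal J$ be the multiplier ideal of $(1-\epsilon)H$. Local vanishing and (D1) now give a triangle
$$Rp_*\tilde L\to R\mathcal Hom(\tilde I,\omega)\to\omega/\mathcal J\omega\xrightarrow{+1},$$
whose second map extends the quotient map $\omega\to\omega/\mathcal J\omega$.

It follows that the composite $R\mathcal Hom(\mathcal O_{\tilde Z},\omega)\to\omega\to\omega/\mathcal J\omega$ is zero. This composite is the element $1$ of
$$H^0(\mathcal O_{\tilde Z}\otimes^L\mathcal O/\mathcal J)=\mathcal O/(\tilde I+\mathcal J).$$
So there is $f\in\mathcal J$ with $f\equiv1\bmod\tilde I$. By the triangle, multiplication by $f$ lifts to a morphism
$$R\mathcal Hom(\tilde I,\omega)\to Rp_*\tilde L. \tag{3.1}$$

**Step 3: the constant term.** By Lemma 2.2, $R^i\tau_*\tilde L=0$ for $i>0$. For $V\subset X'$ open, a section of $\tau_*\tilde L$ on $V\times\mathbb A^{m-1}$ is a finite sum
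$$\alpha=\sum_\beta z^\beta\alpha_\beta\wedge dz,$$
where the $\alpha_\beta$ are rational top forms on $X'$. We claim that $\alpha_0$ is a section of $L(Z,Y_\delta)$, where $Y_\delta=(\frac1m-\epsilon)\operatorname{div}g$.

Let $F\subset V$ be a prime divisor and put $a=\operatorname{ord}_Fg$. If $a=0$, the required bound on $\operatorname{ord}_F\alpha_0$ is Lemma 2.1 for $F\times\mathbb A^{m-1}$. If $a>0$, let $w$ be the monomial valuation with weight $m$ on $F$ and weight $a$ on each $z_j$. Then $w(h)\ge ma$, so Lemma 2.1 gives
$$m\,a_F(\alpha_0)+(m-1)a\ \ge\ a_w(\alpha)\ >\ (1-\epsilon)ma.$$
Thus $a_F(\alpha_0)>(\frac1m-\epsilon)a$, which proves the claim.

Push (3.1) forward to $X$. Precompose it with $\alpha\mapsto\alpha\wedge dz$ and postcompose it with $\alpha\mapsto\alpha_0$. The result is a morphism $R\mathcal Hom(I,\omega_X)\to R\pi_*L(Z,Y_\delta)$. Generically it is multiplication by $f|_{z=0}$. This function equals $1$ on $Z$, so we may invert it. For small $\epsilon$ we have $v(Y_\delta)\geq v(Y)-\delta$. ∎

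## 4. Proof of Theorem A(1) and (2)

In both cases (a) and (b), $Z$ is Du Bois. Fix $v$ with $v(I)>0$. By Proposition 3.1, it suffices to prove (1.1) when $Y$ is a $\mathbb Q$-divisor with a normalised class $\theta$. Rescale $v=N\operatorname{ord}_F$ so that $v(Y)$ is an integer, and put
$$A=A(v),\qquad e=v(I),\qquad y=v(Y).$$

### 4.1. The weights of $v$

Choose a small affine open set $V$ in a smooth model of $X$, on which $F=\{t=0\}$ is smooth and nonempty. We may assume that $I\mathcal O_V$ is generated by a power of $t$ and that $V\setminus F\to X^\circ$ is an open immersion. Put
$$U=\{t=us^N\}\subset V\times\mathbb G_{m,u}\times\mathbb A^1_s,\qquad U_0=\{s=0\}.$$
Then $U$ is smooth over $\mathbb A^1_s$, the valuation $\operatorname{ord}_{U_0}$ restricts to $v$, and $I\mathcal O_U=(s^e)$. The Jacobian of $U\to X\times\mathbb A^1$ is a unit times $s^A$.

At the generic point of $U_0$, let $s^{w_1},\dots,s^{w_n}$ be the elementary divisors of
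$$\Omega_X\otimes\mathcal O_U\to\Omega_{U/\mathbb A^1},$$
ordered so that $0\le w_1\le\dots\le w_n$. Put $A_k=w_1+\dots+w_k$, so that $A_0=0$ and $A_n=A$. The number $A_k$ is the least order along $U_0$ of a relative form $dx_{i_1}\wedge\dots\wedge dx_{i_k}$.

**Proposition 4.1.**

* *(i) We have $e\le A_{d+1}$.*
* *(ii) Suppose $A_k<e\le A_{k+1}$. Then $A-y\ge e+(c-1)w_{k+1}$. If $Z$ is Gorenstein of pure codimension $c\ge2$, then $A-y\ge2e+(c-2)w_{k+1}$.*

This implies Theorem A(1) and (2). Indeed, by (i) there is $k\le d$ as in (ii), and then
$$w_{k+1}\ge\frac{A_{k+1}}{k+1}\ge\frac e{d+1}.$$
The rest of this section proves the proposition.

### 4.2. A base change

Fix $0\le k\le n$. Renumber the coordinates so that $dx_1\wedge\dots\wedge dx_k$ has order $A_k$.

The restriction of $\operatorname{ord}_{U_0}$ to $\mathbb C(s,x_1,\dots,x_k)$ is nontrivial, hence divisorial, and $s$ is a uniformiser. Realise it by a smooth divisor $\Sigma_0=\{s=0\}$ on a smooth model $\Sigma\to\mathbb A^k\times\mathbb A^1$. The map $U\dashrightarrow\Sigma$ is smooth at the generic point of $U_0$, by generic smoothness of $U_0\dashrightarrow\Sigma_0$.

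After shrinking and making an étale base change of $\Sigma$, we may assume that $U\to\Sigma$ is a smooth morphism with a section $\sigma$. From now on we shrink freely around a general point of $\sigma(\Sigma_0)$ and its images. In particular, we take $U_0$ and $\Sigma_0$ irreducible. The Jacobian of $\Sigma\to\mathbb A^k\times\mathbb A^1$ is a unit times $s^{A_k}$.

Put $M=\Sigma\times_{\mathbb A^k}X$, which is smooth. We have maps
$$U\xrightarrow{\ \psi\ }M\longrightarrow X\times\mathbb A^1,$$
whose Jacobians are, up to units, $s^{A-A_k}$ and $s^{A_k}$ respectively. Embed $\Sigma$ in $M$ by $\psi\sigma$. After shrinking, $M$ is affine and irreducible, and the ideal of $\Sigma$ is generated by the regular sequence
$$\xi_l=x_l-\sigma^*x_l\qquad(k<l\le n).$$
We claim that
$$\psi^*\xi_l\in(s^{w_{k+1}}). \tag{4.1}$$
The form $dx_1\wedge\dots\wedge dx_k\wedge dx_l$ has order at least $A_{k+1}$. Hence $d_{U/\Sigma}\,\xi_l$ is divisible by $s^{w_{k+1}}$. Suppose $\psi^*\xi_l=s^jf$ with $j<w_{k+1}$. Then $f|_{U_0}$ is locally constant on the fibres of $U_0\to\Sigma_0$ and vanishes on the section. So $s$ divides $f$. This proves (4.1).

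Let $K_\bullet$ be the Koszul resolution of $\mathcal O_\Sigma$ on the $\xi_l$. Since $I\mathcal O_\Sigma=(s^e)$, there is a map $I\to\mathcal O_\Sigma$ given by $f\mapsto f/s^e$. Lift it to a chain map
$$\gamma:P_\bullet\otimes\mathcal O_M\to K_\bullet.$$
We take $C_\bullet=K_\bullet$, except for the Gorenstein assertion in (ii).

For that assertion, shrink $X$ at the outset so that $P_\bullet$ is free of length $c-1$ with $P_{c-1}=\mathcal O_X$. The entries of its last differential generate $I$, because $\mathcal Ext^c(\mathcal O_Z,\mathcal O_X)\simeq\mathcal O_Z$. Take
$$C_\bullet=[\,P_{c-1}\otimes\mathcal O_M\to K_{c-2}\to\dots\to K_0\,],$$
where the first arrow is the differential of $P_\bullet$ followed by $\gamma_{c-2}$. Its entries lie in $I\mathcal O_M$.

In either case we have chain maps $P_\bullet\otimes\mathcal O_M\to C_\bullet\to\mathcal O_\Sigma$ whose composite is induced by $f\mapsto f/s^e$.

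### 4.3. Evaluation along $\Sigma$

Let $Z_M$ and $Y_M$ be the preimages of $Z$ and $Y$ in $M$. On a sufficiently high log resolution $M'\to M$, put
$$L=L\big(Z_M,\ Y_M+\tfrac12\operatorname{div}s\big).$$
By Lemma 2.1, $\theta\wedge ds$ pulls back to a class with coefficients in $P_\bullet\otimes L$. Let
$$\theta_M\in\mathbb H^0(M',C_\bullet\otimes L)$$
be its image.

Choose a projective birational morphism $U'\to U$, with $U'$ smooth, such that $\psi$ lifts to $U'\to M'$. The preimage of $Z$ in $U$ is supported on $U_0$. By Lemma 2.1, $L$ therefore pulls back into $s^y\omega_{U'}$. The derived direct image of $\omega_{U'}$ is $\omega_U$, so we obtain a map
$$\operatorname{ev}:\mathbb H^0(M',C_\bullet\otimes L)\to\mathbb H^0(U,C_\bullet\otimes\omega_U)\to H^0(\Sigma,\sigma^*\omega_U).$$
The last arrow is induced by $C_\bullet\to\mathcal O_\Sigma$. Write $\operatorname{ord}$ for the order along $\Sigma_0$.

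The generic point of $\Sigma$ maps into $X^\circ$, where $\theta=\eta$. Hence $\operatorname{ev}(\theta_M)=s^{-e}\,\eta\wedge ds$, and
$$\operatorname{ord}\operatorname{ev}(\theta_M)=A-e. \tag{4.2}$$

Suppose $Z_M$ has no divisorial component outside $\{s=0\}$. Then every $\beta\in H^0(M',L)$ is a regular form on $M$. Regarding $\beta$ as a class in $\mathbb H^0(C_\bullet\otimes L)$ via $C_0=\mathcal O_M$, we get
$$\operatorname{ord}\operatorname{ev}(\beta)\ge A-A_k. \tag{4.3}$$

### 4.4. Proof of Proposition 4.1(i)

Take $k=d+1$. Some nonzero polynomial in $x_1,\dots,x_k$ vanishes on $Z$. After shrinking, its pull-back to $\Sigma$ is a unit times a power of $s$. Thus $Z_M$ is supported in $\{s=0\}$.

For $i>0$, the module $H^i(M',L)$ is then supported on $\operatorname{Supp}Y_M\cup\{s=0\}$. It vanishes by Lemma 2.2. Consequently $\theta_M$ comes from $H^0(M',L)$. Now (4.2) and (4.3) give $e\le A_{d+1}$. ∎

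### 4.5. Proof of Proposition 4.1(ii)

Take $k$ as in (ii), and put $\rho=w_{k+1}>0$. For $1\le j\le c-1$, set
$$\mathfrak q_j=(s^\rho,\xi_{k+1},\dots,\xi_n)\subset\mathcal O_M.$$
For the Gorenstein assertion, use instead $\mathfrak q_{c-1}=I\mathcal O_M+(s^e)$.

Each $\mathfrak q_j$ contains a power of $s$ and the entries of the differential $C_j\to C_{j-1}$. By (4.1), $\mathfrak q_1\cdots\mathfrak q_{c-1}\mathcal O_U=(s^b)$. Here $b=(c-1)\rho$ in the general case, and $b=e+(c-2)\rho$ in the Gorenstein case.

We may assume that $M'$ also resolves the $\mathfrak q_j$. Put
$$L_i=\mathfrak q_{i+1}\cdots\mathfrak q_{c-1}\,L\quad(i\le c-2),\qquad L_i=L\quad(i\ge c-1).$$
The sheaves $C_i\otimes L_i$ form a subcomplex $C'_\bullet\subset C_\bullet\otimes L$. Moreover,
$$L_i=L\Big(Z_M,\ Y_M+\tfrac12\operatorname{div}s+\sum_{j=i+1}^{c-1}V(\mathfrak q_j)\Big).$$

Let $M^\circ=M\setminus(\operatorname{Supp}Y_M\cup\{s=0\})$. By Lemma 2.2, each module $H^j(M',L_i)$ injects into its restriction to $M^\circ$. Over $M^\circ$ we have $L_i=L$. Also, $M^\circ\to X\times\mathbb A^1$ is étale, so $Z_M$ is Du Bois of codimension at least $c$ there. By (D1), the restriction is $\mathcal Ext^j(I_{Z_M},\omega_{M^\circ})$, which vanishes for $0<j<c-1$. Therefore:

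* $H^j(L)=0$ for $0<j<c-1$;
* $H^j(L_i)\to H^j(L)$ is injective for all $i$ and $j$.

It follows that $H^i(L/L_i)=0$ for all $i>0$, and that $H^0(L)\to H^0(L/L_0)$ is surjective. By the hypercohomology spectral sequence,
$$H^0(L)\to\mathbb H^0\big((C_\bullet\otimes L)/C'_\bullet\big)$$
is surjective. We can thus write
$$\theta_M=\beta+\theta',$$
where $\beta\in H^0(L)$ and $\theta'$ comes from $\mathbb H^0(C'_\bullet)$. If $c=1$, we take $\beta=0$. So (4.3) holds for $\beta$ in all cases.

On $U'$, the complex $C'_\bullet$ pulls back into the complex with terms
$$C_i\otimes s^y\,\mathfrak q_{i+1}\cdots\mathfrak q_{c-1}\,\omega_{U'}.$$
Each $\mathfrak q_j\mathcal O_U$ is generated by a power of $s$, so these terms have no higher direct images on $U$. The direct image of the degree zero term is $s^{y+b}\omega_U$. Hence $\operatorname{ord}\operatorname{ev}(\theta')\ge y+b$. Together with (4.2) and (4.3), this gives
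$$A-e\ \ge\ \min\{A-A_k,\ y+b\}.$$
Since $A_k<e$, we conclude that $A-e\ge y+b$. ∎

## 5. Proof of Theorem A(3)

Let $Z$ be a normal Cohen–Macaulay variety, and let $x\in Z$ be a closed point. Let $J\subset\mathcal O_X$ be an $\mathfrak m_x$-primary ideal with a single Rees valuation $v=\operatorname{ord}_F$, and put $N=v(J)$. The condition on $J$ means that
$$g^N\in\overline{J^{\,v(g)}}\qquad\text{for all nonzero }g\in\mathcal O_{X,x}. \tag{5.1}$$

Suppose $d\ge2$. Let $Z'\to Z$ be the normalised blow-up of $J$, and write $J\mathcal O_{Z'}=\mathcal O(-D)$ with $D=\sum d_jF_j$. Put
$$\delta_j=(-D)^{d-1}\cdot F_j>0,\qquad \mu=\sum d_j\delta_j,\qquad\kappa=K_{Z'}\cdot(-D)^{d-1}.$$
The number $\mu=-(-D)^d$ is the multiplicity of $J$ on $Z$.

**Proposition 5.1.** *In this situation,*
$$\frac{2c}{c+1}\,v(I)\le A(v)-\frac{N\kappa}{\mu}.$$

*Proof.* Write $A=A(v)$. Reduce the data, including the normalised blow-ups of $J$ on $X$ and on $Z$, to characteristic $p\gg0$. This preserves the hypotheses and all the numbers involved. Extend the ground field so that it is uncountable and algebraically closed.

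Put $R=\mathcal O_{X,x}$ and $S=R/I$. For a power $q$ of $p$, put $S_q=R/I^{[q]}$. By flatness of Frobenius, $S_q$ is Cohen–Macaulay and its $J$-multiplicity is $q^c\mu$. Let $e_1(q)$ be its first Hilbert coefficient, so that
$$\operatorname{length}(S_q/J^kS_q)=q^c\mu\frac{k^d}{d!}+\Big(\frac{d-1}2q^c\mu-e_1(q)\Big)\frac{k^{d-1}}{(d-1)!}+O(k^{d-2}). \tag{5.2}$$

**Lower bound for $e_1(q)$.** Choose very general $g_1,\dots,g_{d-1}\in J$, forming a superficial sequence for every $S_q$. Put $T=R/(g_1,\dots,g_{d-1})$, which has dimension $c+1$. The ring $T_q=T/I^{[q]}T$ is Cohen–Macaulay of dimension one. It has the same multiplicity and first Hilbert coefficient as $S_q$. Hence
$$e_1(q)=\sum_{i\ge0}\big(q^c\mu-\operatorname{length}(J^iT_q/J^{i+1}T_q)\big),$$
and every summand is nonnegative.

Take $k=\lfloor q\,v(I)/N\rfloor-n$. By (5.1) and the Briançon–Skoda theorem, $I^{[q]}\subset J^{k+1}$. So $T$ and $T_q$ agree modulo $J^{k+1}$. This gives
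$$e_1(q)\ge kq^c\mu-\operatorname{length}(T/J^kT),\qquad \operatorname{length}(J^kT/J^{k+1}T)\le q^c\mu.$$
The ring $T$ is independent of $q$, so the ratio of these two lengths is asymptotic to $k/(c+1)$. Therefore
$$\liminf_{q\to\infty}\frac{e_1(q)}{q^{c+1}}\ge\frac c{c+1}\cdot\frac{v(I)\,\mu}N. \tag{5.3}$$

**Upper bound for $e_1(q)$.** Fix $q$. Let $\Phi:R^{1/q}\to R$ be the iterated Cartier operator, defined using a generator of $\omega_R$. It gives a perfect pairing $(a,b)\mapsto\Phi(ab)$ on the free module $R^{1/q}$ of rank $r=q^n$. The Cartier operator preserves forms with a logarithmic pole along $F$. Hence, for integers $m$,
$$v(g)\ge qm\quad\Longrightarrow\quad v\big(\Phi(g^{1/q})\big)\ge m-A. \tag{5.4}$$

Put $Q=S\otimes_RR^{1/q}\simeq S^r$, and let $Q_\ell\subset Q$ be the image of $(J^{q\ell})^{1/q}$. Then
$$\operatorname{length}(Q/Q_\ell)=\operatorname{length}(S_q/J^{q\ell}S_q).$$
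For $\ell\gg0$ we have $J^{q(\ell+1)}=J^{[q]}J^{q\ell}$, so $Q_{\ell+1}=JQ_\ell$.

Replace $Z$ by a normal projective compactification. For $\ell\gg0$, the subsheaf of $\mathcal O_{Z'}^r$ that is generated by $Q_\ell$ over $x$, and equals $\mathcal O_{Z'}^r$ elsewhere, has the form $\mathcal Q(-\ell D)$ for a fixed torsion-free sheaf $\mathcal Q$. Write $c_1(\mathcal Q)=\sum m_jF_j$, using the trivialisation away from $D$.

Choose $r$ elements of $Q_\ell$ that form a basis of $\mathcal Q(-\ell D)$ at the generic point of $F_j$. Their determinant has order $r\ell d_j-m_j$. By (5.4) and (5.1), each entry of their Gram matrix has order at least $d_j(2\ell-A/N)$. Since the pairing on $Q$ is perfect,
$$2(r\ell d_j-m_j)\ge rd_j(2\ell-A/N).$$
Thus $m_j\le rd_jA/(2N)$, and
$$c_1(\mathcal Q)\cdot(-D)^{d-1}\le \frac{rA\mu}{2N}.$$

By relative Serre vanishing, $Q/Q_\ell$ surjects onto $H^0(\mathcal O_{Z'}^r/\mathcal Q(-\ell D))$ for $\ell\gg0$, and the higher cohomology of this quotient sheaf has bounded dimension. The two-term asymptotic Riemann–Roch formula on the normal variety $Z'$ now gives
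$$\begin{aligned}
\operatorname{length}(Q/Q_\ell)&\ge-\chi(\mathcal Q(-\ell D))+O(1)\\
&\ge r\mu\frac{\ell^d}{d!}-r\Big(\frac{A\mu}{2N}-\frac\kappa2\Big)\frac{\ell^{d-1}}{(d-1)!}+O(\ell^{d-2}).
\end{aligned}$$
Compare this with (5.2) at $k=q\ell$. The leading terms agree, so
$$\frac{e_1(q)}{q^{c+1}}\le\frac{A\mu}{2N}-\frac\kappa2+\frac{(d-1)\mu}{2q}.$$
Let $q\to\infty$ and apply (5.3). ∎

*Proof of Theorem A(3).* Put $\lambda=2c/(c+1)$. We use induction on $d$. The case $d=0$ follows from (1), so assume $d\ge1$.

It suffices to treat $(1-\epsilon)Y$ for every small $\epsilon>0$. By (1), we may therefore assume that $X$ is affine and $(X,Y)$ is klt. The non-lc locus of $(X,Y+\lambda Z)$ then lies in $Z$. It is finite, since otherwise a general hyperplane section would contradict the induction hypothesis.

Suppose this locus is nonempty. Let $\lambda_0<\lambda$ be the lc threshold of $Z$ with respect to $(X,Y)$, and let $v=\operatorname{ord}_F$ compute it. Then
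$$A(v)<v(Y)+\lambda v(I), \tag{5.5}$$
so the centre of $v$ is a closed point $x\in Z$.

For small $\epsilon>0$, the divisor $F$ has log discrepancy less than $1$ for the klt pair $(X,Y+(\lambda_0-\epsilon)Z)$. By [BCHM, Corollary 1.4.3], such a divisor is the only exceptional divisor of some projective birational $\mathbb Q$-factorial model. Since $X$ is smooth, $-F$ is relatively ample on that model. For sufficiently divisible $N$, the ideal $J=\{g:v(g)\ge N\}$ therefore has $v$ as its only Rees valuation, and $v(J)=N$.

We add a variable to remove an error term. For a positive integer $b$, consider $Z\times\mathbb A^1\subset X\times\mathbb A^1_s$, and put
$$J^+=J+(s^{bN}),\qquad v^+\Big(\sum g_is^i\Big)=\min_i\{bv(g_i)+i\}.$$
By (5.1), every valuation $w$ centred at $(x,0)$ satisfies $w(g)\ge v^+(g)\,w(J^+)/(bN)$ for all regular functions $g$. So $v^+$ is the only Rees valuation of $J^+$. We have $v^+(J^+)=bN$ and $A(v^+)=bA(v)+1$.

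Use the notation $Z',D,F_j,d_j,\delta_j,\mu,\kappa$ for $J^+$ on the $(d+1)$-dimensional variety $Z\times\mathbb A^1$. The initial form of $s^{bN}$ is a nonzerodivisor in the associated graded ring of $J^+$ on this variety. Hence $s^{bN}$ generates $J^+\mathcal O_{Z'}$ at the generic point of each $F_j$. In particular, $d_j\ge bN$.

Let $\alpha_j$ be the log discrepancy of $F_j$ for $(Z\times\mathbb A^1,\Delta\times\mathbb A^1)$. By (a) and (5.1),
$$\alpha_j\ge\operatorname{ord}_{F_j}(Y)\ge d_j\,v(Y)/N.$$
The strict transform $\Delta'$ of $\Delta\times\mathbb A^1$ satisfies $\Delta'\cdot(-D)^d\le0$, because $\Delta'\cdot D$ is effective and $-D$ is ample on $D$. Consequently
$$\kappa=\sum(\alpha_j-1)\delta_j-\Delta'\cdot(-D)^d\ \ge\ \frac{b\,v(Y)-1}{bN}\,\mu.$$
Proposition 5.1 now gives
$$\lambda\,b\,v(I)\le b\,A(v)-b\,v(Y)+2.$$
For $b\gg0$ this contradicts (5.5). ∎

## 6. The klt case and sharpness

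*Proof of Corollary B.* Klt singularities are Cohen–Macaulay, so $(X,Y+\lambda Z)$ is lc near $Z$ by Theorem A. Let $v$ be an lc place whose centre $W$ meets $Z$.

Suppose $W\not\supset Z$. Then $(Z,\Delta+(Y+\epsilon W)|_Z)$ is klt for small $\epsilon>0$. But $v$ has negative log discrepancy for $(X,Y+\epsilon W+\lambda Z)$, contradicting Theorem A.

So $W\supset Z$, and hence $v(Y)=0$. Then $A(v)=\lambda v(I)$, which forces $W=Z$. As $Z$ is generically smooth, $A(v)\ge c\,v(I)$. Thus $\lambda\ge c$. ∎

**Sharpness of (1).** Let $Z\subset\mathbb A^n$ be the union of all $d$-dimensional coordinate subspaces. It is a union of lc centres of the toric boundary, so it is Du Bois. Its ideal is generated by the squarefree monomials of degree $d+1$. The valuation $\operatorname{ord}_0$ gives $\operatorname{lct}(\mathbb A^n,Z)\le n/(d+1)$. By Theorem A,
$$\min\{\operatorname{lct}(X,Z):\ \dim X=n,\ Z\text{ Du Bois of dimension }d\}=\frac n{d+1}.$$

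For $d\ge2$ the minimum is also attained by a normal variety. The ideal above is generated by the maximal minors of the $(d+1)\times n$ matrix $(a_{ij}x_j)$, where the $a_{ij}$ are general constants. Deform this to a general matrix of linear forms. The maximal minors have the expected codimension, so the deformation is flat and its members are Cohen–Macaulay. The general member is regular in codimension one by Bertini's theorem, hence normal. It is Du Bois because Du Bois singularities deform [KS] and all members are cones. Its ideal is still generated in degree $d+1$.

**Sharpness of the constant $2$ in (2).** Let $d\geq 2$ be even and $c\ge2$. Let $Z\subset\mathbb A^n$ be the Stanley–Reisner scheme of the boundary of the cyclic $d$-polytope with $n=d+c$ vertices. It is Gorenstein of dimension $d$, and it is Du Bois as a union of coordinate subspaces. Any $d/2$ vertices span a face, so its ideal is generated in degrees at least $d/2+1$. Hence
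$$2+\frac{c-2}{d+1}\ \le\ \operatorname{lct}(\mathbb A^n,Z)\ \le\ 2+\frac{2(c-2)}{d+2}.$$
For fixed $c$, both bounds tend to $2$ as $d\to\infty$.
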